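\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of Yan's theorem on periodic orbits near an isolated fixed point with Lefschetz index $1$ and zero rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an area preserving homeomorphism of a surface of finite area, isotopic to the identity relative to an isolated fixed point $z_0$ with Lefschetz index one and integer local rotation. Yan proved that the Dirac measure at $z_0$ is a limit of measures carried by periodic orbits of prescribed types. We give a short proof of the full theorem. It uses transverse foliations and a count of winding numbers, and needs neither braid types, nor prime ends, nor the classification of fixed points that are not accumulated by periodic orbits.
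\end{abstract}

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of \cite{Yan}. We first state that theorem, and then compare the two proofs.

Let $M$ be a connected oriented surface without boundary. A homeomorphism $f$ of $M$ is \emph{area preserving} if it has a non-atomic invariant Borel measure, called the area, which is positive on non-empty open sets and finite on compact sets. An \emph{identity isotopy} of $f$ is an isotopy $I=(f_t)_{t\in[0,1]}$ from the identity to $f$. The path $t\mapsto f_t(z)$ is the \emph{trajectory} of $z$, and $\Fix(I)$ is the set of points with constant trajectory.

Let $z_0\in\Fix(I)$ be an isolated fixed point of $f$, and let $\Gamma$ be a small positively oriented circle around it. An orbit $O$ of least period $q$ has \emph{type $(p,q)$} if the loop formed by its trajectories is freely homotopic to $p\Gamma$ in $M\setminus\Fix(I)$. This loop is then contractible in $M$. We write $\mu_O$ for the invariant probability measure on $O$, $i(f,z_0)$ for the Lefschetz index, and $\rho_s(I,z_0)$ for Le Roux's local rotation set (Section \ref{S:rot}).

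\begin{thm}\label{T:main}
Let $f$ be an area preserving homeomorphism of $M$, let $z_0$ be an isolated fixed point with $i(f,z_0)=1$, and let $I$ be an identity isotopy of $f$ fixing $z_0$ such that $\rho_s(I,z_0)$ contains an integer $k$. Assume one of the following:
\begin{itemize}
\item[i)] $M$ is a plane, $z_0$ is the only fixed point of $f$, and $f$ has another periodic orbit;
\item[ii)] $M$ has finite area.
\end{itemize}
Then the following property holds, and in particular periodic points accumulate at $z_0$.

\smallskip
\noindent\textbf{P)} There is an interval of the form $(k,k+\varepsilon)$ or $(k-\varepsilon,k)$, with $\varepsilon>0$, and for every irreducible $p/q$ in it a contractible periodic orbit $O_{p/q}$ of type $(p,q)$, such that $\mu_{O_{p/q}}\to\delta_{z_0}$ in the weak-star topology as $p/q\to k$.
\end{thm}

\begin{rmq}
Yan assumes $\rho_s(I,z_0)=\{k\}$. The weaker assumption $k\in\rho_s(I,z_0)$ costs nothing in our proof. The theorem was motivated by a purely local conjecture of Le Roux \cite{LR13}, which we do not address.
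\end{rmq}

The only earlier proof that we know is Yan's. It has two main steps, and we replace both.

The first step passes from one periodic orbit to property \textbf{P)}. The difficulty is that the orbits given by the Poincar\'e-Birkhoff theorem may stay far from $z_0$. Yan produces a topologically monotone orbit by applying Boyland's theorem \cite{Boy} to three different compactifications, removes this orbit, and works in the double of the compactified universal cover of its complement. We start from an arbitrary periodic point $y$. A leaf issuing from $z_0$ leads to an orbit of type $(p,q)$ which must be found between $z_0$ and $y$ at every lap that $y$ gains on it. Counting these laps gives the convergence.

The second step finds one periodic orbit when the area is finite. Following Section 11 of \cite{LC05}, Yan studies a growing family of invariant continua and their prime-ends rotation numbers, using the local theory of indifferent and saddle points. We show instead that, in the absence of periodic orbits, almost every orbit in the basin of $z_0$ for a transverse foliation enters and leaves this basin. Finitely many such orbits can be chained into orbits turning at a positive speed, which is a contradiction.

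Several ideas are borrowed. The framework of a transverse foliation with a sink in an annulus covering is that of \cite{LC05} and \cite{Yan}. The last estimate of Section \ref{S:given}, and the idea of extending a lift to the circle at infinity, are in \cite{Yan}. The monotonicity of winding numbers along leaves is a standard device of Le Calvez; see also the linking lemma of Koropecki and Tal \cite{KT}. Our chaining argument is a variant of the forcing lemma of Le Calvez and Tal \cite[Proposition 20]{LCT}, which we prove directly in the form we need. A similar alternative, between orbits that stay in a foliated annulus and orbits that visit it, appears in \cite{GLCP}.

Section \ref{S:pre} states the results that we quote. They are general facts about surface homeomorphisms, and none of them is a result of \cite{Yan}. Section \ref{S:proof} contains the proof.

\section{Preliminaries}\label{S:pre}

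\subsection{The local rotation set}\label{S:rot}

Let $I$ fix $z_0$. Identify a punctured neighborhood of $z_0$, preserving the orientation, with a neighborhood of the upper end of $\T\times\R$, where $\T=\R/\Z$. For an orbit segment $z,\dots,f^n(z)$ near $z_0$, let $d_n(z)\in\R$ be the variation of the first coordinate along its trajectory. Given neighborhoods $V\subset U$ of $z_0$, let $\rho_{U,V}$ be the set of limit values of $d_n(z)/n$, as $n\to\infty$, over the segments contained in $U$ with both endpoints outside $V$. Following \cite{LR13}, one sets
$$\rho_s(I,z_0)=\bigcap_U\overline{\bigcup_V\rho_{U,V}}.$$

As long as the endpoints stay in a compact set not containing $z_0$, a change of coordinates alters $d_n(z)$ by a bounded amount, and so does the deletion of a bounded number of final steps. Hence $0\in\rho_s(I,z_0)$ implies the following, in any coordinates.
\begin{itemize}
\item[(S)] For all integers $p,q\ge1$ and every neighborhood $U$ of $z_0$, there is a compact set $C\not\ni z_0$ such that $d_{mq}(z)-mp$ is unbounded below on the segments $z,\dots,f^{mq}(z)$ contained in $U$ with both endpoints in $C$.
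\end{itemize}

\subsection{Maximal isotopies and transverse foliations}

An identity isotopy $I$ of $f$ is \emph{maximal} if no fixed point of $f$ in $M\setminus\Fix(I)$ has a trajectory that is contractible in $M\setminus\Fix(I)$. Given an oriented topological foliation, we call a path \emph{transverse} if it locally crosses the leaves from left to right.

\begin{thm}[{\cite[Corollary 1.3]{BCLR}, \cite{LC05}}]\label{T:fol}
For every identity isotopy $I$ of $f$, there is a maximal one $I'$ with $\Fix(I)\subset\Fix(I')$, such that the two trajectories of each point of $M\setminus\Fix(I)$ are homotopic in $M\setminus\Fix(I)$. For every maximal $I'$, there is an oriented foliation of $M\setminus\Fix(I')$ such that each trajectory in this set is homotopic in it, with fixed endpoints, to a transverse path.
\end{thm}

Such a foliation is called a \emph{transverse foliation} of $I'$. Concatenating transverse paths along an orbit gives a \emph{transverse trajectory}. In the universal cover of a component of $M\setminus\Fix(I')$, each leaf is a properly embedded line, and a transverse path meets it at most once. Let $\wh f$ be the endpoint of the lifted identity isotopy. Then $\wh f$ sends the closed right side of each leaf into the open right side, and $\wh f^{-1}$ does the same on the left.

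\subsection{Isolated singularities}

Let $z_0$ be an isolated singularity of a foliation. A \emph{petal} at $z_0$ will mean a leaf tending to $z_0$ in both directions. The point $z_0$ is a \emph{sink} (resp.\ a \emph{source}) if in some chart the nearby leaves are the radii, oriented inward (resp.\ outward).

\begin{prop}[\cite{LC08}, \cite{LR13}]\label{P:loc}
Let $I$ be a maximal isotopy of a homeomorphism $f$ of the plane, $\mathcal F$ a transverse foliation, and $z_0$ an isolated point of $\Fix(I)$. Suppose that $\mathcal F$ has no closed leaf and no petal at $z_0$. Then:
\begin{itemize}
\item[a)] for every neighborhood $U$ of $z_0$, the transverse path from $z$ to $f(z)$ can be chosen in $U$ for all $z\neq z_0$ close enough to $z_0$;
\item[b)] some leaf tends to $z_0$ in one of its two directions;
\item[c)] if $z_0$ is an isolated fixed point of $f$ and $i(f,z_0)=1$, then $z_0$ is a sink or a source.
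\end{itemize}
\end{prop}

Assertion a) is Le Calvez's local transversality property. The other two come from the classification of isolated singularities. Without closed leaves and petals, $z_0$ is a sink, a source or a saddle of $\mathcal F$, and in the saddle case $i(f,z_0)$ equals the index of $\mathcal F$, which is at most $0$.

\subsection{The Guillou-Sauzet theorem}

\begin{thm}[\cite{Gui}, \cite{Sau}]\label{T:GS}
Let $G$ be a homeomorphism of $\T\times\R$ isotopic to the identity, with a fixed point free lift $g$ to $\R^2$. Then either some essential simple closed curve is disjoint from its image by $G$, or some properly embedded line joining the two ends lifts to a line $\lambda$ that separates $g^{-1}(\lambda)$ from $g(\lambda)$.
\end{thm}

\subsection{The annulus covering and its boundary}\label{S:cov}

Let $z_0$ be isolated in $\Fix(I)$, and let $N$ be the component of $M\setminus\Fix(I)$ containing $\Gamma$. Suppose that $N$ is not a plane. Then the simple loop $\Gamma$ defines a deck transformation $T$ of the universal cover of $N$ that generates a maximal cyclic subgroup of the free group $\pi_1(N)$. The covering $\pi:A\to N$ associated with $\langle T\rangle$ is an open annulus. Adding a point $\star$ at one of its ends, we get a plane $A\cup\{\star\}$ to which $\pi$ extends as a local homeomorphism with $\pi(\star)=z_0$. The isotopy $I$ lifts to an identity isotopy $\wt I$, fixing $\star$, of a homeomorphism $\wt f$ of this plane. If $I$ is maximal, so is $\wt I$, and transverse foliations lift to transverse foliations.

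For $p/q$ irreducible, an orbit of type $(p,q)$ for $\wt I$ projects to an orbit of type $(p,q)$ for $I$. Indeed, if the projection has least period $q/m$, then $T^p$ has an $m$-th root in $\pi_1(N)$. This root lies in $\langle T\rangle$, so $m$ divides $p$, and $m=1$. Therefore property \textbf{P)} for $(\wt f,\wt I,\star)$ implies property \textbf{P)} for $(f,I,z_0)$.

The next result is needed only when $k\ne0$.

\begin{prop}[\cite{CC}]\label{P:bdry}
If $N$ is neither a plane nor an annulus, its universal cover can be identified with the upper half-plane in such a way that $T(w)=w+1$ and that the lift of $f$ associated with $I$ extends continuously by the identity on $\R$.
\end{prop}

Indeed, by \cite{CC}, the surface $N$ has a complete hyperbolic metric containing no half-plane. For such a metric the end $z_0$ is a cusp, lifts of homeomorphisms extend to the circle at infinity, and a lift that commutes with all deck transformations is the identity on this circle.

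\section{Proof of the main theorem}\label{S:proof}

Sections \ref{S:model} to \ref{S:finite} treat a model situation on the plane. Sections \ref{S:zero} and \ref{S:nonzero} reduce the theorem to it.

\subsection{A model on the plane}\label{S:model}

Let $A=\T\times\R$, and let $S=A\cup\{\star\}$ be the plane obtained by adding the upper end. ``Bounded'' will mean relatively compact in $S$ when applied to subsets of $S$. Let $I=(f_t)$ be a maximal isotopy of a homeomorphism $f$ of $S$, with $\Fix(I)=\{\star\}$, and let $\mathcal F$ be a transverse foliation. We assume:
\begin{itemize}
\item[(A1)] there is no Jordan domain $\Delta\subset S$ with $f^n(\overline\Delta\setminus\{\star\})\subset\Delta$ for some $n\neq0$;
\item[(A2)] $0\in\rho_s(I,\star)$;
\item[(A3)] $\star$ is a sink of $\mathcal F$.
\end{itemize}
Hats denote lifts to $\R^2$. We write $p_1$ for the first coordinate and $T^s$ for the translation by $(s,0)$. We put $\wh f_{n+t}=\wh f_t\circ\wh f^n$ for $n\in\Z$ and $t\in[0,1]$, and $d_n(z)=p_1(\wh f^n(\wh z))-p_1(\wh z)$.

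The first lemma uses only (A1).

\begin{lem}\label{L:leaf}
Let $I'$ be a maximal isotopy of $f^q$, $q\ge1$, such that $\star$ is an isolated point of $\Fix(I')$. A transverse foliation of $I'$ has no closed leaf and no petal at $\star$. A bounded leaf that tends to $\star$ in one direction accumulates on $\Fix(I')\setminus\{\star\}$ in the other.
\end{lem}

\begin{proof}
A closed leaf, or a petal together with $\star$, bounds a Jordan domain whose boundary is crossed by transverse paths in one direction only. This contradicts (A1) with $n=q$ or $n=-q$. The last assertion then follows from the Poincar\'e-Bendixson theorem.
\end{proof}

Let $W\subset A$ be the \emph{basin} of $\star$, that is, the union of the leaves of $\mathcal F$ tending to $\star$. By (A3), its preimage $\wh W$ has coordinates $(\theta,h)\in\R\times(0,\infty)$ in which $T(\theta,h)=(\theta+1,h)$, the leaves are the lines $\phi_t=\{\theta=t\}$, and $h\to\infty$ at $\star$. By the Schoenflies theorem, we may choose the coordinates of $A$ so that $\theta=p_1$ near $\star$.

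Since $\wh W$ is a connected union of leaves, it contains every leaf that separates two of its points. Hence \emph{a transverse path meets $\wh W$ along an interval of parameters}. On this interval $\theta$ is strictly increasing.

\begin{lem}\label{L:Lambda}
The set $\Lambda=\bigcap_{n\in\Z}f^n(W)$ is closed in $A$ and contains every periodic point of $f|_A$. The function $v=\theta\circ\wh f-\theta$ is well defined, continuous and positive on $\Lambda$.
\end{lem}

\begin{proof}
The leaf through $\wh z$ separates $\wh f^{-1}(u)$ from $\wh f(u)$ for all $u$ near $\wh z$. If $z\in A$ is in the closure of $\Lambda$, we can take $u$ above $\Lambda$, and so $z\in W$. This closure is invariant, hence equal to $\Lambda$.

The transverse trajectory of a periodic point can be chosen to be a loop. This loop is essential, since its lift cannot return to a leaf. So it meets the leaves of $W$, which are unbounded by Lemma \ref{L:leaf}. Its lift meets $\wh W$ periodically, and is therefore contained in $\wh W$.

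Finally, $v>0$ because $\theta$ increases along transverse paths.
\end{proof}

\subsection{The case where a periodic orbit is given}\label{S:given}

\begin{prop}\label{P:conv}
If $f$ has a periodic point $y\in A$, then property \textbf{P)} holds for $(f,I,\star)$ with $k=0$.
\end{prop}

The rotation number $\rho$ of $y$ is positive by Lemma \ref{L:Lambda}. Fix a lift $\wh y$ and an irreducible $p/q\in(0,\rho)$, and put $g=T^{-p}\wh f^q$. The points of type $(p,q)$ are the projections of the fixed points of $g$.

If $g(\wh x)=\wh x$, the direction of the non-zero vector $\wh f_t(\wh y)-\wh f_t(\wh x)$ tends to $(-1,0)$ as $t\to-\infty$ and to $(1,0)$ as $t\to+\infty$. Let $\omega(\wh x)\in\frac12+\Z$ be the variation of its argument over $t\in\R$, counted in turns. If the vector never points straight up, then $\omega(\wh x)=\frac12$. If it never points straight down, then $\omega(\wh x)=-\frac12$.

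\begin{lem}\label{L:link}
There is a point $x$ of type $(p,q)$ such that $\omega(\wh x)\ge\frac12$ for every lift $\wh x$ of $x$.
\end{lem}

\begin{proof}
If points of type $(p,q)$ accumulate at $\star$, take one whose whole trajectory lies higher than that of $y$. Suppose now that they do not. Apply Theorem \ref{T:fol} to the identity isotopy of $f^q$ that lifts to $(T^{-pt/q}\wh f_t)_{t\in[0,q]}$. We get a maximal isotopy $I'$, whose lift ends at $g$, and a transverse foliation $\mathcal G$. The points of $X=\Fix(I')\setminus\{\star\}$ have type $(p,q)$, so $\star$ is isolated in $\Fix(I')$.

By Lemma \ref{L:leaf} and Proposition \ref{P:loc} b), some leaf $\gamma$ of $\mathcal G$ tends to $\star$ in one direction. Suppose that this is the positive direction, and take for a moment coordinates in which a positive half-leaf of $\gamma$ is $\{0\}\times[0,\infty)$. Transverse paths in $\T\times(0,\infty)$ then have horizontal displacement greater than $-1$. By Proposition \ref{P:loc} a), we get $d_{mq}(z)-mp>-1$ for all orbit segments close to $\star$, contrary to (S). So $\gamma$ issues from $\star$.

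Choose a loop in $A\setminus X$ as the transverse trajectory of $y$ for $I'$, and lift it to a path $\beta:\R\to\R^2$ through the points $g^m(\wh y)$. This path lies in a horizontal strip, and runs from $p_1=-\infty$ to $p_1=+\infty$ because $\rho>p/q$. For $u\notin\beta$, let $w(u)$ be the variation of the argument of $\beta(t)-u$. The function $w$ is locally constant, equal to $\frac12$ above the strip and to $-\frac12$ below it. It is non-decreasing along the lifted leaves of $\mathcal G$, since these cross $\beta$ only from the right of $\beta$ to its left.

Thus $w\ge\frac12$ on every lift of $\gamma$. In particular $\gamma$ never gets below the strip, and by Lemma \ref{L:leaf} it accumulates at some $x\in X$. We deduce that $w(\wh x)\ge\frac12$ for every lift $\wh x$.

It remains to see that $w(\wh x)=\omega(\wh x)$. The lift of $I'$ and $(T^{-pt/q}\wh f_t)_{t\in[0,q]}$ both commute with $T$ and end at $g$. They turn the vector joining two distinct points $u,u'$ by the same angle, because the difference of the two angles is an integer, depends continuously on $(u,u')$, and vanishes for $u'=T(u)$. Take $u=\wh x$ and $u'=g^m(\wh y)$, and sum over $m\in\Z$.
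\end{proof}

\begin{proof}[Proof of Proposition \ref{P:conv}]
Let $O_{p/q}$ be the orbit of the point $x$ of Lemma \ref{L:link}. Fix a lift $\wh x$, and put $x_n=f^n(x)$ and $a_n=\theta(\wh f^n(\wh x))$. The sequence $(a_n)$ is increasing, and $a_{n+q}=a_n+p$.

Let $B=\T\times[-R,R]$ contain the whole trajectory of $y$. Consider the compact sets
$$K=\bigcup_{t\in[0,1]}f_t^{-1}(B)\subset A,\qquad D=K\cup(\T\times[R,\infty))\cup\{\star\}\subset S,$$
which do not depend on $p/q$. Define a path $u:\R\to\R^2$ as follows. On $[n,n+1]$, it equals $\wh f_t(\wh x)$ if $x_n\in K$, and is the straight segment with the same endpoints otherwise. In the second case the trajectory and the segment lie in the same half-plane, above or below $\wh B$. So for every $j\in\Z$, the argument of $\wh f_t(\wh y)-T^j(u(t))$ varies by $\omega(T^j(\wh x))\ge\frac12$. Consequently this vector points straight down at some time $t\in[n,n+1]$, where $n=n(j)$.

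At that time $u(t)$ is not below $\wh B$, so $x_n\in D$. Moreover $j=p_1(\wh f_t(\wh y))-p_1(u(t))$. We have three bounds that do not depend on $p/q$: the quantity $p_1(\wh f_t(\wh y))-\rho t$ is bounded; the lifted trajectories of points of $K$ have bounded diameter; and $\theta-p_1$ is bounded on $\Lambda\cap D$, because it vanishes near $\star$ and $\Lambda$ is closed. Note also that $x_{n+1}\in D$ if $x_n\in D\setminus K$. Hence there is a constant $c$, independent of $p/q$, such that
\begin{equation}\label{E:lap}
x_n\in D\quad\text{and}\quad \rho n-a_{n+1}-c\le j\le\rho n-a_n+c\qquad\text{for } n=n(j).
\end{equation}

Fix $L\ge1$ and cut $\{0,\dots,mL-1\}$ into $m$ blocks $\{iL,\dots,iL+L-1\}$. Let $m'$ be the number of blocks containing some $n$ with $x_n\in D$. By \eqref{E:lap}, such a block contains $n(j)$ for at most $\rho L+2c+1+(a_{(i+1)L}-a_{iL})$ values of $j$, and the other blocks contain no $n(j)$. On the other hand, for fixed $p/q$, \eqref{E:lap} gives $j=(\rho-p/q)\,n(j)+O(1)$. Counting the integers $j$ with $0\le n(j)<mL$, we get
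$$(\rho-p/q)\,mL\le m'(\rho L+2c+1)+mL\,p/q+O(1)\qquad\text{as } m\to\infty.$$
Throughout each of these $m'$ blocks, $x_n$ stays in the compact set $D_L=\bigcup_{|i|<L}f^i(D)$. Therefore
$$\mu_{O_{p/q}}(D_L)\ge\frac{\rho-2p/q}{\rho+(2c+1)/L}.$$

Finally, let $V$ be an open neighborhood of $\star$. The function $v$ has a positive lower bound on the compact set $(\Lambda\cap D_L)\setminus V$, and $\int v\,d\mu_{O_{p/q}}=p/q$. So $\mu_{O_{p/q}}(D_L\setminus V)\to0$ as $p/q\to0$, and
$$\liminf_{p/q\to0}\mu_{O_{p/q}}(V)\ge\frac{\rho}{\rho+(2c+1)/L}.$$
Since $L$ is arbitrary, $\mu_{O_{p/q}}(V)\to1$.
\end{proof}

\subsection{The case where the basin has finite area}\label{S:finite}

With the case $k\neq0$ in view, we assume a little less than finiteness of the area of $W$.
\begin{itemize}
\item[(A4)] The map $f$ preserves a Borel measure on $A$ that is positive on non-empty open sets, and there are Borel sets $W_1,W_2,\ldots\subset W$ of finite measure such that every forward or backward orbit contained in $W$ is contained in some $W_m$.
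\end{itemize}

\begin{prop}\label{P:exist}
Under (A1)--(A4), $f$ has a periodic point in $A$.
\end{prop}

We argue by contradiction, and assume throughout this subsection that $f|_A$ has no periodic point.

\begin{lem}\label{L:slow}
For every compact set $C\subset A$ and every $\eta>0$, the quantity $d_n(z)-\eta n$ is bounded above for $n\ge0$ and $z\in C\cap f^{-n}(C)$.
\end{lem}

\begin{proof}
Take $q>1/\eta$ and apply Theorem \ref{T:GS} to $g=T^{-1}\wh f^q$. The first alternative is excluded by (A1). So in suitable coordinates, either $g$ sends each half-plane $\{p_1\ge j\}$, $j\in\Z$, into itself, or it sends each half-plane $\{p_1\le j\}$ into itself. In the first case $d_{mq}-m\ge-1$ for all $m\ge0$, contrary to (S). So $d_{mq}\le m+1$ for all $m\ge0$. For segments with endpoints in $C$, the change of coordinates and the passage from $n$ to $q\lfloor n/q\rfloor$ produce only bounded errors.
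\end{proof}

\begin{lem}\label{L:leave}
Almost every point of $W$ has both a forward and a backward iterate outside $W$.
\end{lem}

\begin{proof}
The set $\bigcap_{n\ge0}f^{-n}(W_m)$ has finite measure and is forward invariant. It thus agrees up to a null set with $Z_m=\bigcap_{n\in\Z}f^n(W_m)\subset\Lambda$, and the same holds for $\bigcap_{n\ge0}f^{n}(W_m)$. Suppose that $Z_m$ has positive measure. The theorems of Poincar\'e and Birkhoff give a recurrent point $z\in Z_m$ at which the averages of $\min(v,1)$ have a positive limit. Along the return times of $z$ to a compact neighborhood in $W$, we have $d_n(z)=\sum_{i=0}^{n-1}v(f^i(z))+O(1)$. This contradicts Lemma \ref{L:slow}. So every $Z_m$ is null, and the lemma follows from (A4).
\end{proof}

Each leaf in $\partial\wh W$ bounds a closed half-plane disjoint from $\wh W$. We call it an \emph{exit} if it lies on the right of the leaf, and an \emph{entrance} otherwise. These half-planes are pairwise disjoint, since none of them meets the boundary of another. Exits are forward invariant by $\wh f$, and entrances are backward invariant. A transverse path meets $\partial\wh W$ at most twice, so a compact set meets only finitely many leaves of $\partial\wh W$.

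A \emph{passage} is a compact transverse path $\tau$, contained in $\wh W$ except for its endpoints, that joins an entrance $E^-_\tau$ to an exit $E^+_\tau$ such that some orbit of $\wh f$ goes from $E_\tau^-$ to $E_\tau^+$. In the coordinates $(\theta,h)$, it is the graph of a continuous function $h_\tau>0$ on an open interval $(a_\tau,b_\tau)$. This function tends to $0$ at both ends, because the sets $\{h\ge\varepsilon\}\cup\{\star\}$ are compact subsets of $W\cup\{\star\}$.

\begin{lem}\label{L:cover}
The intervals $(a_\tau,b_\tau)$ are bounded, and they cover $\R$.
\end{lem}

\begin{proof}
Extend $h_\tau$ by $0$ to $\R$, and let $t_0$ be a point where it is maximal. For each integer $j\ge1$, the intermediate value theorem gives $t\in[t_0-j,t_0]$ with $h_\tau(t)=h_\tau(t+j)$. If $(a_\tau,b_\tau)$ is unbounded, it contains $t$ or $t+j$. The common value is then positive, and $T^j(\tau)$ meets $\tau$. This is impossible for large $j$, as $\tau$ is compact.

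Given $t\in\R$, the points of $\wh W$ on the left of $\phi_t$ whose image is on its right form a non-empty open set. By Lemma \ref{L:leave}, the orbit of one of them leaves $\wh W$ in both directions. Its transverse trajectory contains a passage that crosses $\phi_t$.
\end{proof}

\begin{lem}\label{L:cross}
Let $\tau,\tau'$ be passages with $a_{\tau'}<b_\tau<b_{\tau'}$, and let $H=\{h\ge R\}\subset\wh W$ for some $R>0$. Then every path-connected set $Z\supset H\cup E^+_\tau$ meets every path-connected set $Z'\supset E^-_{\tau'}\cup E^+_{\tau'}$.
\end{lem}

\begin{proof}
We may assume $E^+_\tau\ne E^+_{\tau'}$. Choose $s<b_\tau$ so that $0<h_\tau<h_{\tau'}$ on $[s,b_\tau)$. Let $\ell$ be the proper line that descends $\phi_s$ from $h=\infty$ to $\tau$, follows $\tau$ to its end, and continues along a half-leaf of $\partial E^+_\tau$. Let $\ell'$ be the proper line obtained by extending $\tau'$ with half-leaves of $\partial E^-_{\tau'}$ and $\partial E^+_{\tau'}$. These lines meet only at the point $(s,h_{\tau'}(s))$, where they cross. By replacing a compact subpath of each, we can turn $\ell$ into a path in $Z$ and $\ell'$ into a path in $Z'$. In the plane, such replacements preserve the intersection number modulo $2$.
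\end{proof}

\begin{proof}[Proof of Proposition \ref{P:exist}]
By Lemma \ref{L:cover}, there is a family $\mathcal T$, made of finitely many passages and their translates by powers of $T$, whose intervals cover $\R$. Choose $n_0$ such that, for every $\tau\in\mathcal T$, the half-plane $\wh f^{-n_0}(E^+_\tau)$ meets $E^-_\tau$. This half-plane contains $E_\tau^+$, hence also a path $\sigma_\tau$ from $E^-_\tau$ to $E^+_\tau$. We choose these paths $T$-equivariantly. Since exits are disjoint and forward invariant, $\sigma_\tau$ meets no exit other than $E^+_\tau$. The paths $\sigma_\tau$ project into a compact subset of $A$, so they all avoid some $H=\{h\ge R\}$.

Take $e\in H$ with $\wh f(e)\in\wh W$. Let $K_0$ be a compact path that passes through $e$ and $\wh f(e)$ and stays in $\wh W$ until it ends on some $E^+_\tau$, $\tau\in\mathcal T$. The set
$$K_n=\bigcup_{i=0}^n\wh f^i(K_0)$$
is compact and path-connected, and meets no entrance. It meets $E^+_\tau$ for only finitely many $\tau\in\mathcal T$. Indeed, it meets finitely many leaves of $\partial\wh W$, and by Lemma \ref{L:leaf} no leaf is invariant by a non-trivial power of $T$. Among these passages, let $\tau$ be one for which $b_\tau$ is largest, and put $b(n)=b_\tau$. Choose $\tau'\in\mathcal T$ with $a_{\tau'}<b_\tau<b_{\tau'}$, and apply Lemma \ref{L:cross} to
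$$Z=H\cup K_n\cup E^+_\tau,\qquad Z'=E^-_{\tau'}\cup\sigma_{\tau'}\cup E^+_{\tau'}.$$
By the choice of $\tau$, the set $K_n$ avoids $E^+_{\tau'}$. In particular $E^+_\tau\neq E^+_{\tau'}$, so $H$ and $E^+_\tau$ both avoid $Z'$. As $K_n$ also avoids $E^-_{\tau'}$, we conclude that \emph{$K_n$ meets $\sigma_{\tau'}$}.

It follows that $K_{n+n_0}$ meets $E^+_{\tau'}$, and so $b(n+n_0)>b(n)$. The numbers $b_\tau$, $\tau\in\mathcal T$, form finitely many classes modulo $1$. Hence $b(n)\ge2\eta n-O(1)$ for some $\eta>0$. Moreover $p_1=b_{\tau'}+O(1)$ on $\sigma_{\tau'}$. So for every $n$ there is an orbit segment of length $i\le n$, from a point $\wh z\in K_0$ to one of the paths $\sigma_{\tau'}$, with
$$d_i(z)-\eta i\ge\eta n-O(1).$$
Its endpoints project into a fixed compact subset of $A$. This contradicts Lemma \ref{L:slow}.
\end{proof}

\subsection{The case where $k=0$}\label{S:zero}

We return to Theorem \ref{T:main}, and begin with a reduction valid for every $k$. Replace $I$ by the maximal isotopy given by Theorem \ref{T:fol}. Orbits of type $(p,q)$ for the new isotopy have the same type for the old one. The local rotation set is unchanged, except possibly when the original $M\setminus\Fix(I)$ is a plane. In that case it may be shifted by an integer, which is harmless, since every orbit of period $q$ in this plane has type $(p,q)$ for all $p$.

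Now the component $N$ of Section \ref{S:cov} is not a plane. In case i) it is an annulus. In case ii), an invariant plane of finite area would contain a fixed point by Brouwer's translation theorem, contrary to maximality.

Suppose that $k=0$. Consider the lifts $\wt f$ and $\wt I$ to the plane $S=A\cup\{\star\}$ of Section \ref{S:cov}, together with the lift of a transverse foliation of $I$. We check the assumptions of the model.

The area lifts to an invariant measure on $S$, positive on non-empty open sets and finite on compact sets. If $\wt f^n(\overline\Delta\setminus\{\star\})\subset\Delta$, then the open set $\wt f^{-n}(\Delta)$ contains $\Delta$ and a non-empty open set outside $\overline\Delta$. This is impossible, since $\Delta$ has finite measure. So (A1) holds, and (A2) is our hypothesis. By Lemma \ref{L:leaf} and Proposition \ref{P:loc} c), $\star$ is a sink or a source. Reversing the orientations of the surface and of the leaves exchanges these two cases and changes $p$ into $-p$. So we may assume (A3).

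In case i), we have $S=M$, and $A$ contains a periodic point by hypothesis.

In case ii), observe that $\pi$ is injective on $W$. Indeed, the positive half-leaves of two points of $W$ with the same image lift the same path. They end in a neighborhood of $\star$ on which $\pi$ is injective, so they coincide. Thus $W$ has finite measure, (A4) holds with $W_m=W$, and Proposition \ref{P:exist} gives a periodic point in $A$.

In both cases, Proposition \ref{P:conv} gives property \textbf{P)} for $(\wt f,\wt I,\star)$, and hence for $(f,I,z_0)$.

\subsection{The case where $k\neq0$}\label{S:nonzero}

If $N$ is an annulus, then $N\cup\{z_0\}$ is an invariant plane satisfying i) or ii). Compose $I$ with $-k$ full turns of this plane around $z_0$, and apply the case $k=0$. Orbits of type $(p,q)$ for the new isotopy have type $(p+kq,q)$ for $I$, so we are done.

Otherwise, extend the lift of Proposition \ref{P:bdry} by the identity on the lower half-plane. Through $w\mapsto e^{2i\pi w}$, it induces a homeomorphism $f'$ of $\C$ fixing $0$. On the open unit disk $\mathbb D$, this is the lift of $f$ to the annulus covering of $N$, completed by the point $0$. On $Q=\C\setminus\mathbb D$, it is the identity. Let $I'$ be the Alexander isotopy $z\mapsto tf'(z/t)$ composed with $-k$ full turns. Then $0\in\rho_s(I',0)$, and each point of $Q$ turns $-k$ times around $0$.

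It suffices to prove property \textbf{P)} for $(f',I',0)$ with the integer $0$. Indeed, orbits of type $(p,q)$ for $I'$ with $q\ge2$ lie in $\mathbb D$, and project to orbits of type $(p+kq,q)$ for $I$.

The map $f'$ preserves the measure equal to the lifted area on $\mathbb D$ and to Lebesgue measure on $Q$. It is positive on non-empty open sets and finite on compact subsets of $\mathbb D$. We repeat Section \ref{S:zero} for $(f',I',0)$, and now use $N$, $\pi:A\to N$, $S$, $\wt f$ and $W$ for the objects attached to this triple. Since $k\ne0$, the maximal isotopy fixes no point of $Q$. So each component of $\pi^{-1}(Q)$, if there is any, covers $Q$ and is unbounded. Only (A1) and the existence of a periodic point in $A$ need new arguments.

\medskip
\noindent\emph{Assumption (A1).} Suppose that $\wt f^n(\overline\Delta\setminus\{\star\})\subset\Delta$. A point of $\partial\Delta\setminus\{\star\}$ is not periodic, so its forward orbit under $\wt f^n$ is infinite and bounded. The orbit of a point of $\pi^{-1}(Q)$ lies in a fiber of $\pi$, which is closed and discrete in $S$. So $\pi^{-1}(Q)$ avoids $\partial\Delta$. Having unbounded components, it avoids $\overline\Delta$. Hence $\Delta$ has finite measure, and we get the same contradiction as before.

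\medskip
\noindent\emph{A periodic point.} The sets $W_m=\{z\in W:|\pi(z)|\le1-1/m\}$ have finite measure, since $\pi$ is injective on $W$. If they satisfy (A4), we apply Proposition \ref{P:exist}. If they do not, some half-orbit in $W$ contains a sequence of points $z_i$ with $\wt f^{\pm1}(z_i)\in W$ and $\pi(z_i)\to\zeta\in Q$. The point $\zeta$ is not fixed by the isotopy, so it belongs to $N$.

The transverse trajectory from $\wt f^{-1}(z_i)$ to $\wt f(z_i)$ lies in $W$. For large $i$, its projection crosses the leaf of $\zeta$, because in the universal cover the leaf through a lift $\wh\zeta$ separates $\wh f^{-1}(u)$ from $\wh f(u)$ for all $u$ near $\wh\zeta$. So $\zeta=\pi(z)$ for some $z\in W$. Now $\pi|_W$ is a homeomorphism onto its image and $f'(\zeta)=\zeta$. Therefore both $z_i$ and $\wt f(z_i)$ tend to $z$, which is a fixed point of $\wt f$ in $A$.

\medskip
In either case Proposition \ref{P:conv} applies, and the proof of Theorem \ref{T:main} is complete. \qed

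\end{document}
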